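# Finiteness of the set of embeddings in every codimension greater than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Skopenkov determined when there are only finitely many isotopy classes of embeddings $S^p\times S^q\to S^m$, assuming $2p+q+2<m<p+3q/2+2$. We answer this question for all $m\ge p+q+3$. We also answer it, in every codimension at least three, for products of any number of spheres and for connected sums of such products. The criterion is the vanishing of an explicit function of the Betti numbers. Its vanishing implies finiteness for every closed connected orientable manifold.

## 1. Introduction

Let $E^m(N)$ be the set of smooth isotopy classes of smooth embeddings $N\to S^m$.

### Previous results

Haefliger [H1] determined when $E^m(N)$ is finite for a sphere of codimension at least three. Crowley, Ferry and M. Skopenkov [CFS] did the same for disjoint unions of spheres.

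For $N=S^p\times S^q$, M. Skopenkov [MS, Theorem 1.4] gave a criterion in the range $2p+q+2<m<p+3q/2+2$, and asked for further finiteness results. A. Skopenkov [AS] then described $E^m(S^p\times S^q)$ up to an extension problem for all $m\ge 2p+q+3$. Both papers use a group structure constructed under that inequality.

For $1\le p\le q$ and $p+q+3\le m\le 2p+q+2$, the known results are a classification modulo local knots when $m\ge p+3q/2+2$, and some special families of dimensions. See [AS, §1.1 and Remark 1.8].

For general $n$-manifolds below the metastable range $2m\ge 3n+4$, the closest results I know are these.

* Klein [K, Corollary D] gave a Betti number condition for finiteness in the PL category, for sufficiently highly connected manifolds.
* Fresse, Turchin and Willwacher [FTW] studied the homotopy fibre of the map from embeddings to immersions, over an immersion into $\mathbb R^{m-2}\subset\mathbb R^m$. They constructed a finite-to-one map from its components to Maurer–Cartan classes in a graph complex. This does not identify the image of the map or treat other regular homotopy classes.

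### New results

Throughout, $N$ is a closed connected oriented smooth $n$-manifold with $n\ge1$ and rational Betti numbers $b_d$. We assume
$$k:=m-n\ge 3,$$
and put $\varepsilon=1$ for $k$ even and $\varepsilon=0$ for $k$ odd.

Let $V=\bigoplus_{d=1}^nH^d(N;\mathbb Q)$, with $H^d$ placed in degree $m-2-d\ge1$. Let $L=\mathbb L(V)$ be the free graded Lie algebra on $V$. Define
$$\mathcal D=\ker\big([\ ,\ ]\colon (L\otimes V)_{m-3}\to L_{m-3}\big),\qquad 
\rho_m(N)=\sum_{2i\ge k}b_{4i-1}+\big(\dim\mathcal D-\varepsilon b_{k-1}\big).$$
The term in parentheses is nonnegative (§2). The number $\rho_m(N)$ depends only on $m$ and the Betti numbers. Indeed, the dimensions $l_j=\dim L_j$ satisfy
$$\frac{\prod_{j\text{ even}}(1-t^j)^{l_j}}{\prod_{j\text{ odd}}(1+t^j)^{l_j}}=1-\sum_{d=1}^n b_dt^{m-2-d},\qquad 
\dim \mathcal D=b_1+\sum_{d=2}^n b_d\,l_{d-1}-l_{m-3}.$$

**Theorem A.** *If $\rho_m(N)=0$, then $E^m(N)$ is finite (possibly empty).*

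There is no assumption on the fundamental group, connectivity or tangent bundle of $N$.

Let $\mathcal S$ be the smallest class of manifolds that contains the spheres of positive dimension and is closed under connected sum and under $N\mapsto N\times S^p$ for $p\ge1$.

**Theorem B.** *If $N\in\mathcal S$, then $E^m(N)$ is finite if and only if $\rho_m(N)=0$. In particular, this holds for all products $S^{p_1}\times\dots\times S^{p_r}$ with $p_i\ge1$.*

For two factors we use the sets $FCS(i,j)$ of [CFS, Table 1]. Each consists of $(1,1)$ and the following pairs $(x,y)$ of positive integers.

| $i,j$ | $x=2$ | $y=2$ | $x,y\ge3$ |
|---|---|---|---|
| even, even | $y$ even | $x$ even | all except $(3,4),(4,3)$ |
| odd, even | $y$ odd | $x\equiv0,3 \pmod 4$ | all except $(4,3)$ |
| odd, odd | $y\equiv1,2\pmod 4$ | $x\equiv1,2\pmod 4$ | all |

For $i$ even and $j$ odd, interchange the coordinates in $FCS(j,i)$.

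**Theorem C.** *Let $1\le p\le q$ and $k=m-p-q\ge3$. Then $E^m(S^p\times S^q)$ is infinite if and only if at least one of the following holds:*

1. *some $d\in\{p,q,p+q\}$ satisfies $d\equiv3\pmod4$ and $d\ge 2k-3$;*
2. *$k$ is odd and $k-1\in\{p,q\}$;*
3. *$q$ is odd and $m=2q+1$;*
4. *some $(x,y)\in FCS(k,m-q)$ other than $(1,1)$ satisfies $(k-2)x+(m-q-2)y=m-3$.*

The range of [MS] is $k>p+2$, $q\ge 2k-3$. There (2), (3) and the case $d=p$ of (1) cannot occur, and we recover the criterion of [MS].

Outside that range we find, for example, that $E^{2p+k}(S^p\times S^p)$ is infinite exactly when $p=k-1$ is even, or $p\equiv3\pmod 4$ and $p\ge2k-3$.

Some hypothesis on $N$ is needed in Theorem B. The set $E^7(\mathbb CP^2\#\mathbb CP^2)$ is finite and nonempty [BH], although this manifold has the Betti numbers of $S^2\times S^2$.

**Sources of the method.** Studying embeddings through their complements and surgery goes back to Browder, Casson, Haefliger, Sullivan and Wall. The arithmetic argument in §3 follows the approach of Sullivan [Su]. The space $\mathcal D$ occurs for links in [H2, CFS], and as a space of trivalent trees in [FTW]. The use of the top-cell differential in §4 is in the spirit of Stasheff [St].

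## 2. Preliminaries

### The space $\mathcal D$

Write $L^r$ for the part of $L$ of bracket length $r$, and put $\mathcal D^r=\mathcal D\cap(L^r\otimes V)$. A homogeneous basis of $V$ splits $\mathcal D$ further into *components*, according to the number of occurrences of each basis element.

Let $\omega\in V_{k-2}$ be the basis element in $H^n(N;\mathbb Q)$. It spans $L_{k-2}$. For $k$ even, call the components of $\mathcal D^1$ that involve $\omega$ *inessential*. Their sum is
$$\{\omega\otimes v+v\otimes\omega: v\in H^{k-1}(N;\mathbb Q)\},$$
which has dimension $b_{k-1}$. All other components, and all components for $k$ odd, are *essential*. The essential components therefore have total dimension $\dim\mathcal D-\varepsilon b_{k-1}$.

Suppose a component involves only one basis element $v\in H^d$. The algebra $\mathbb L(v)$ is spanned by $v$ and, if $|v|$ is odd, by $[v,v]$. So the nonzero components of this kind are spanned by
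$$v\otimes v\quad(d\text{ odd},\ m=2d+1)\qquad\text{or}\qquad [v,v]\otimes v\quad(d=4i-1,\ m=6i).\tag{2.1}$$

### Quoted results

**(F1)** [Su, Theorem 10.2; HMR, II.3.11 and II.5.4]. Let $X$ be a finite complex and $P$ a nilpotent space of finite type. Then $[X,P]\to[X,P_{\mathbb Q}]$ is finite-to-one, and $\operatorname{Map}(X,P)\to\operatorname{Map}(X,P_{\mathbb Q})$ is a rationalization on each component. In particular, every element of the fundamental group of the target component has a positive power in the image.

**(F2)** [Su, Theorem 10.3; Wi]. Let $P$ be simply connected and of finite type, with finitely many nonzero homotopy groups. The group of homotopy classes of self-equivalences of $P_{\mathbb Q}$ is an algebraic quotient of the automorphism group of its minimal model. The self-equivalences of $P$ map onto an arithmetic subgroup. Hence a unipotent automorphism of the minimal model has a positive power realized by a self-equivalence of $P$.

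**(F3)** [R, Theorem 2.1]. A discrete Zariski dense subgroup of a real unipotent algebraic group is cocompact.

**(F4)** Quillen models [FHT, Part IV; T]. A simply connected space $Y$ of finite type has a minimal differential graded Lie model, free on $\widetilde H_{*+1}(Y;\mathbb Q)$. Its differential is decomposable, with quadratic part given by the reduced diagonal. Homotopy classes of maps of rationalizations correspond to homotopy classes of maps of models. The linear part of a map of models is the induced map in homology.

**(F5)** Surgery [Wa, Chapter 10]. Let $C$ be a compact simply connected manifold of dimension at least six. Consider homotopy equivalences $C'\to C$ from manifolds that restrict to diffeomorphisms of boundaries, up to diffeomorphism and homotopy relative to the boundary. The normal invariant maps this structure set to $[C/\partial C,G/O]$ with finite fibres, since the surgery group acts by connected sum with homotopy spheres.

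**(F6)** [H2, Theorem 1.3; see also CFS, §2.1]. Let $2\le d_j\le m-3$ and $B=\bigvee_j S^{m-1-d_j}$, with inclusions $\iota_j$. Suppose that each $\lambda_j\in\pi_{d_j}(B)$ projects to zero in $\pi_{d_j}(S^{m-1-d_j})$, and that $\sum_j\pm[\lambda_j,\iota_j]=0$. The signs are fixed by orientation conventions. Then there is a link $\bigsqcup S^{d_j}\to S^m$ with unknotted components whose standard longitudes are the $\lambda_j$. Here the meridians identify the relevant homotopy groups of the complement with those of $B$.

**(F7)** [HM]. For $d\equiv3\pmod4$ there is a nonzero $\alpha\in\pi_d(SO(d+2))=\pi_d(SO)\cong\mathbb Z$ all of whose multiples are Smale invariants of embeddings $S^d\to\mathbb R^{d+2}$.

## 3. From rational uniqueness to finiteness

Call maps $\phi\colon X\to C$ and $\phi'\colon X\to C'$ *equivalent* if $h\phi\simeq\phi'$ for some homotopy equivalence $h\colon C\to C'$. Call them *rationally equivalent* if their composites to $C_{\mathbb Q}$ and $C'_{\mathbb Q}$ are equivalent.

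**Proposition 3.1.** *Let $X$ be a finite connected complex, and let $\phi_i\colon X\to C_i$ be a family of rationally equivalent maps to simply connected complexes. Suppose they are all surjective on integral homology, with the same kernel $K_*$. Then they fall into finitely many equivalence classes.*

*Proof.* We may assume that the $\phi_i$ are inclusions. We show by induction on $j$ that the maps $X\to P_jC_i$ to the Postnikov stages fall into finitely many classes.

This suffices. Each $C_i$ has the homotopy type of a finite complex of dimension at most $\dim X+1$. So for large $j$, an equivalence of the $j$-th stages under $X$ lifts to a map $C_i\to C_{i'}$ under $X$. The lift is a homology isomorphism, hence a homotopy equivalence.

The case $j=1$ is trivial. For $j\ge2$, we divide the family into finitely many parts and assume that there are $(j-1)$-st Postnikov sections $p_i\colon C_i\to P$ to a single space $P\supset X$, each the identity on $X$.

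*Step 1: the data determining the next stage.* Put $A=H_{j+1}(P,X)$. We have $H_{j+1}(C_i,X)=K_j$, and $H_{j+1}(P,C_i)=\pi_jC_i$ by the Hurewicz theorem. The map $H_j(C_i,X)\to H_j(P,X)$ is injective, because its composite to $H_{j-1}(X)$ is. The sequence of the triple therefore gives an exact sequence
$$K_j\xrightarrow{\ s_i\ }A\to\pi_jC_i\to0 .$$

The map $X\to P_jC_i$ is determined by its relative Postnikov invariant in $H^{j+1}(P,X;\pi_jC_i)$. The image of this invariant in $\operatorname{Hom}(A,\pi_jC_i)$ is the quotient map above, and the group $\operatorname{Ext}(H_j(P,X),\pi_jC_i)$ is finite. Thus $s_i$ determines $X\to P_jC_i$ up to finitely many possibilities.

Let $\mathcal A$ and $\mathcal A'$ be the groups of homotopy classes rel $X$ of self-equivalences of $P$ and of $P_{\mathbb Q}$ that fix $X$. They act compatibly on $A$ and $A\otimes\mathbb Q$. Replacing $p_i$ by $gp_i$, for $g\in\mathcal A$, replaces $s_i$ by $gs_i$. By hypothesis all the $s_i\otimes\mathbb Q$ lie in one $\mathcal A'$-orbit. It remains to show that the $s_i$ lie in finitely many $\mathcal A$-orbits.

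*Step 2: unipotence.* An element $a\in\mathcal A'$ acts trivially on $H^r(P;\mathbb Q)$ for $r\le j$, because $H_r(X)\to H_r(P)$ is onto. The minimal Sullivan model $\Lambda Y$ of $P$ is generated in degrees less than $j$. The exact sequences
$$H^r(\Lambda Y)\to Y^r\to H^{r+1}(\Lambda Y^{<r})$$
show inductively that $a$ is unipotent on the indecomposables, hence on each degree of $\Lambda Y$. The sequence $H_{j+1}(P)\to A\to H_j(X)$ then shows that $a$ is unipotent on $A\otimes\mathbb Q$.

Let $\Gamma$ be the image of $\mathcal A$ in $GL(A\otimes\mathbb R)$, and let $\mathbf U$ be its real Zariski closure. By Kolchin's theorem $\mathbf U$ is unipotent. Taking logarithms shows that a unipotent matrix lies in $\mathbf U$ whenever one of its positive powers does.

*Step 3: $\mathcal A'$ acts through $\mathbf U$.* Let $a\in\mathcal A'$. By (F2), some $a^r$ with $r>0$ is freely homotopic to the rationalization of a self-equivalence $g$ of $P$. The maps $g^t|_X$ all have the same rationalization, so by (F1) two of them are homotopic. After replacing $r$ by a multiple we may therefore take $g\in\mathcal A$.

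Now $g_{\mathbb Q}^{-1}a^r$ is freely homotopic to the identity. Hence it comes from $\pi_1\operatorname{Map}(X,P_{\mathbb Q})$ under the boundary homomorphism of the fibration
$$\operatorname{Map}(P_{\mathbb Q},P_{\mathbb Q})\to\operatorname{Map}(X,P_{\mathbb Q}).$$
By (F1), a positive power of it comes from $\pi_1\operatorname{Map}(X,P)$, and thus from $\mathcal A$. By Step 2, the elements $g_{\mathbb Q}^{-1}a^r$, then $a^r$, and finally $a$ act through $\mathbf U$.

*Step 4: counting orbits.* The group $\Gamma$ preserves a lattice, so it is discrete. By (F3), $\mathbf U=\Gamma\Omega$ for a compact set $\Omega$. Fix a member $s_0$ of the family. The images of the $s_i$ in $\operatorname{Hom}(K_j,A\otimes\mathbb R)$ are lattice points in $\mathbf Us_0$. Each can be moved by $\Gamma$ into the compact set $\Omega s_0$, which contains finitely many lattice points. Since $\operatorname{Hom}(K_j,A)$ has finite torsion, the $s_i$ lie in finitely many $\mathcal A$-orbits. ∎

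## 4. Proof of Theorem A

If $m\le5$, then $(n,m)$ is $(1,4)$, $(1,5)$ or $(2,5)$, and all embeddings are isotopic by the theorems of Whitney and Wu. So assume $m\ge6$. The hypothesis $\rho_m(N)=0$ says that
$$b_{4i-1}=0\ \ (2i\ge k),\qquad \dim\mathcal D^1=\varepsilon b_{k-1},\qquad \mathcal D^r=0\ \ (r\ge2).\tag{4.1}$$

The space $BSO(k)_{\mathbb Q}$ is a product of Eilenberg–MacLane spaces. The factors correspond to the Pontryagin classes $p_i$ with $2i<k$ and, for $k$ even, to the Euler class. The normal bundle of an embedding has zero Euler class, and its rational Pontryagin classes are determined by $N$. By (F1), only finitely many normal bundles occur.

Fix one of them, $\xi$, with disc bundle $W$ and sphere bundle $X=\partial W$. We must show that the orientation-preserving embeddings $F\colon W\to S^m$ restrict to finitely many isotopy classes on $N$.

### 4.1. Two invariants

The exterior $C_F=S^m\setminus F(\operatorname{int}W)$ is simply connected, and its homology vanishes in degrees at least $m-1$. Let $\phi_F\colon X\to C_F$ be the boundary map. By Mayer–Vietoris,
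$$H_j(X)\cong H_j(W)\oplus H_j(C_F)\qquad(0<j<m-1).$$
So $\phi_F$ is onto in homology. In these degrees put $M_j=\ker(H_jX\to H_jW)$. Then
$$M_j\cong H_j(C_F)\cong H^{m-1-j}(N),$$
and the kernel of $\phi_{F*}$ is the image of a splitting $\sigma(F)\colon H_jW\to H_jX$. The set of all splittings is a torsor over
$$T=\bigoplus_{0<j<m-1}\operatorname{Hom}(H_jW,M_j).$$

Let $\operatorname{fr}(F)$ be the homotopy class of the stable framing of $W$ pulled back from the standard one of $S^m$. Such classes form a torsor over $[N,SO]$, a finitely generated abelian group of rank $\sum_i b_{4i-1}$.

### 4.2. The rational type of the exterior

**Lemma 4.1.** *Fix an embedding $F_0\colon W\to S^m$ as above.*

*(a) The differences $\sigma(F)-\sigma(F_0)$ lie in a subgroup $T_0\subset T$ of rank at most $\dim\mathcal D^1$.*

*(b) If $\mathcal D^r=0$ for all $r\ge2$ and $\sigma(F)=\sigma(F_0)$, then $\phi_F$ and $\phi_{F_0}$ are rationally equivalent.*

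*Proof.* We first replace $X$ by a simply connected space. Attach finitely many 2-cells to kill $\pi_1X$. This adds a free direct summand to $H_2$. Attach 3-cells along a basis of that summand, and call the result $X^+$. Then $H_jX\cong H_jX^+$ for $j\ge2$, and $H_j(X^+,X)=0$ for $j\ge3$. By obstruction theory each map $X\to (C_F)_{\mathbb Q}$ extends over $X^+$. Choose such extensions.

The minimal Lie model of $X^+$ has the form
$$\mathcal L=(\mathbb L(U\oplus V\oplus\mathbb Qz),\partial).$$
Here $z$, of degree $m-2$, corresponds to $[X]$. The space $V$ corresponds to $M_*\otimes\mathbb Q$, and has the grading used in §1. The space $U$ corresponds to the image of $\sigma(F_0)$ in homological degrees at least two.

The class $[X]$ maps to zero in both $W$ and $C_{F_0}$. So its reduced diagonal has no component in $U\otimes U$ or in $V\otimes V$. By Poincaré duality, for a homogeneous basis $v_i$ of $V_{\le m-4}$ there is a basis $u_i$ of $U$ with
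$$\partial z\equiv\sum_i[u_i,v_i]\quad\text{modulo brackets of length}\ge3.\tag{4.2}$$
The space $V_{m-3}$ is absent from this sum because it is dual to $H_1X$.

A model $\phi$ of $X^+\to(C_F)_{\mathbb Q}$ restricts to an isomorphism of graded Lie algebras from $L=\mathbb L(V)$ onto the minimal model of $C_F$. So we may write it as
$$\phi\colon\mathcal L\to(L,\partial_\phi),\qquad \phi|_L=\mathrm{id}.$$
Call such a model *normalized*. It satisfies $\partial_\phi v=\phi(\partial v)$ for $v\in V$, so $\phi$ determines $\partial_\phi$. Also $\phi(z)\in L^{\ge2}$, since $V_{m-2}=0$.

(a) The linear part $\delta\colon U\to V$ of $\phi$ is the rationalization of $\sigma(F_0)-\sigma(F)$. The quadratic part of the equation $\phi(\partial z)=\partial_\phi\phi(z)$ reads $\sum[\delta u_i,v_i]=0$. Thus the injective linear map $\delta\mapsto\sum\delta u_i\otimes v_i$ sends all these differences into $\mathcal D^1$. This proves (a).

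(b) Let $\phi,\phi'$ be normalized models for $F_0,F$. Suppose they agree on generators modulo $L^{\ge r}$. This holds for $r=2$ by hypothesis. We change $\phi$, by a homotopy and an isomorphism of its target, so that they agree modulo $L^{\ge r+1}$.

First we adjust $\phi(z)$. Write the length $r$ part of $\phi'(z)-\phi(z)$ as $\sum[w_i,v_i]$, with $w_i\in L^{r-1}$. This is possible using only the $v_i$: a term $[w,v]$ with $|v|=m-3$ has $w\in V_1$, and can be reversed.

Let $\theta$ be the degree one derivation of $\mathcal L$ with $\theta u_i=w_i$, $\theta V=0$ and $\theta z=0$. The derivation $\eta=\partial\theta+\theta\partial$ raises bracket length by at least $r-1\ge1$. So $e^\eta$ is an automorphism of $\mathcal L$. It is homotopic to the identity through
$$\exp(t\eta+dt\,\theta)\colon\mathcal L\to\Lambda(t,dt)\otimes\mathcal L.$$
The map $\phi e^\eta$ agrees with $\phi$ on generators modulo $L^{\ge r}$. By (4.2),
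$$\phi e^\eta(z)\equiv\phi(z)+\sum[w_i,v_i]\equiv\phi'(z)\pmod{L^{\ge r+1}}.$$

To normalize again, compose with the inverse of the automorphism $\beta=\phi e^\eta|_L$ and transport the differential. Since $\beta-\mathrm{id}$ raises length by at least $r-1$, this does not change decomposable elements modulo $L^{\ge r+1}$. We may therefore assume that $\phi(z)\equiv\phi'(z)$ modulo $L^{\ge r+1}$.

For $v\in V$ we have $(\partial_{\phi'}-\partial_\phi)v=(\phi'-\phi)(\partial v)\in L^{\ge r+1}$. Hence
$$(\phi'-\phi)(\partial z)=(\partial_{\phi'}-\partial_\phi)\phi'(z)+\partial_\phi\big(\phi'(z)-\phi(z)\big)\in L^{\ge r+2}.$$
Let $\delta_i$ be the length $r$ part of $\phi'(u_i)-\phi(u_i)$. By (4.2), the length $r+1$ part of the left side is $\sum[\delta_i,v_i]$. Thus $\sum\delta_i\otimes v_i\in\mathcal D^r=0$, and all the $\delta_i$ vanish. This completes the inductive step.

The generators of $\mathcal L$ have degree at most $m-2$, and $L^{\ge m-1}$ vanishes in those degrees. So after finitely many steps $\phi=\phi'$. ∎

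### 4.3. Changing the tubular neighbourhood

Let $\mathcal G$ be the group of homotopy classes of orientation-preserving orthogonal automorphisms of $\xi$ over the identity of $N$. For $h\in\mathcal G$, the embeddings $F$ and $Fh$ agree on $N$.

**Lemma 4.2.** *Under (4.1), the pairs $(\operatorname{fr}(F),\sigma(F))$ lie in finitely many $\mathcal G$-orbits.*

*Proof.* The action of $h$ on stable framings commutes with the action of the abelian group $[N,SO]$, so it is a translation. Also $h$ acts trivially on $H_*W$ and, by the Thom isomorphism, on $M_*$. So it acts on splittings by a translation too. We obtain a homomorphism
$$J\colon\mathcal G\to[N,SO]\oplus T.$$
Applying Lemma 4.1(a) to $F_0h$ shows that its image lies in $[N,SO]\oplus T_0$. By (4.1), this finitely generated group has rank at most
$$r_0=\sum_{2i<k}b_{4i-1}+\varepsilon b_{k-1}.$$
It suffices to show that the image of $J$ has rank at least $r_0$.

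We have $\mathcal G=\pi_1(\operatorname{Map}(N,BSO(k)),\xi)$. Let $\xi_h$ be the bundle over $N\times S^1$ obtained by clutching with $h$. The slant products of its characteristic classes with $[S^1]$ define a homomorphism
$$\chi\colon\mathcal G\to\bigoplus_{2i<k}H^{4i-1}(N;\mathbb Q)\ \oplus\ H^{k-1}(N;\mathbb Q)^{\oplus\varepsilon}.$$
By (F1) this is a rationalization, so its image has rank $r_0$.

Suppose $J(h)=0$. Then $h$ preserves a stable framing, so $\xi_h\oplus TN$ is stably trivial. Hence the Pontryagin components of $\chi(h)$ vanish. Moreover $h$ acts trivially on $H_{k-1}X$. Since $\xi$ has zero Euler class, some class in $H^{k-1}(X;\mathbb Q)$ evaluates to $1$ on the fibre. This class is $h$-invariant, so it extends to the sphere bundle of $\xi_h$ by the Wang sequence. The rational Euler class of $\xi_h$ therefore vanishes.

Thus $\ker J\subset\ker\chi$, which gives the required rank. ∎

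### 4.4. End of the proof

By Lemma 4.2, it suffices to consider embeddings $F$ with fixed $\operatorname{fr}(F)$ and fixed $\sigma(F)$. By Lemma 4.1(b) and Proposition 3.1, we may also assume that all the $\phi_F$ are equivalent.

Fix one such embedding $F_0$ and put $C=C_{F_0}$. For each $F$ choose a homotopy equivalence $C_F\to C$ that is the identity on $X$. The image of its normal invariant in $[C/X,BO]$ is, up to sign, the difference of the two stable tangent bundles, identified over $X$. Both bundles are trivialized by the stable framing of $S^m$. The trivializations are homotopic over $X$ because $\operatorname{fr}(F)=\operatorname{fr}(F_0)$. So the difference is zero.

The normal invariant therefore lies in the image of $[C/X,G]$. This group is finite because the stable homotopy groups of spheres in positive degrees are finite. By (F5), only finitely many elements of the structure set occur.

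If $F$ and $F'$ give the same element, there is a diffeomorphism $C_F\to C_{F'}$ that is the identity on $X$. Gluing in $W$ gives an orientation-preserving diffeomorphism $\Phi$ of $S^m$ with $\Phi F|_N=F'|_N$. By the disc theorem, $\Phi$ is isotopic to a diffeomorphism that is the identity on a ball containing $F(N)$. So $F|_N$ and $F'|_N$ are isotopic. This proves Theorem A. ∎

## 5. Proof of Theorem B

We must construct infinitely many embeddings when $N\in\mathcal S$ and $\rho_m(N)>0$. We place $N$ in a handlebody and re-embed the handlebody.

### 5.1. Placing $N$ in a handlebody

Suppose $N\subset\mathbb R^{n+2}$. Let $\Delta$ be an oriented embedded $(n+2-d)$-disc whose boundary misses $N$. Intersection with $\Delta$, or equivalently linking with $\partial\Delta$, defines a class $x_\Delta\in H^d(N;\mathbb Q)$.

**Lemma 5.1.** *Every $N\in\mathcal S$ has an embedding in $\mathbb R^{n+2}$ for which $\widetilde H^*(N;\mathbb Q)$ has a basis of classes $x_\Delta$.*

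This is the only property of $\mathcal S$ that we use.

*Proof.* A small normal 2-disc always represents the top class. This settles spheres. For a connected sum, put the summands and their discs in disjoint balls. Join the summands by a thin tube missing the boundaries of the discs, which have codimension at least two.

For a product, put $N$ and its discs in the interior of $\mathbb R^{n+1}\times[0,\infty)$. Add an $(n+2)$-ball containing $N$, which represents $1\in H^0$. Spinning by $(y,r,\vartheta)\mapsto(y,r\vartheta)$, for $\vartheta\in S^p$, embeds $N\times S^p$ in $\mathbb R^{n+p+2}$. The disc $\Delta\times\{\vartheta_0\}$ represents $\pm x_\Delta\times[S^p]^*$.

Next extend $\Delta$ to the boundary hyperplane by a thin band that misses $N$ and meets the hyperplane orthogonally. The result is a half-disc. Its spin is a disc representing $\pm x_\Delta\times1$. The Künneth theorem finishes the proof. ∎

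Use this basis to define the components of $\mathcal D$.

**Lemma 5.2.** *Let $x_1,\dots,x_s$ be distinct basis classes of cohomological degrees $d_j\ge2$, with $d_i+d_j\ge m-1$ for $i\ne j$. Then $N$ embeds with trivial normal bundle in the interior of the standard handlebody*
$$R'=\natural_j\,(S^{d_j}\times D^{m-1-d_j})\subset S^{m-1},$$
*so that the resulting map $\pi\colon N\to R'\simeq Y:=\bigvee_jS^{d_j}$ pulls the generators back to the classes $\pm x_j$.*

*Proof.* The normal bundle in $\mathbb R^{n+2}$ is an oriented plane bundle with zero Euler class, so it is trivial. Include $\mathbb R^{n+2}$ in $\mathbb R^{m-1}$ and multiply the discs by $D^{k-3}$. We obtain discs $\Delta_j$ of dimension $m-1-d_j$ that still represent the $x_j$.

For $i\ne j$,
$$\dim\partial\Delta_i+\dim\Delta_j=2m-3-d_i-d_j<m-1.$$
So after a small perturbation each boundary misses all the other discs. Shrink the discs in turn, each within itself, to tiny discs near their boundary points. This shows that the link $\bigsqcup\partial\Delta_j$ is isotopic to one bounding disjoint discs. Hence it is trivial.

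The closed complement of the standard $R'$ is a regular neighbourhood of such a trivial link together with arcs joining its components. By general position $N$ misses the arcs. So an ambient isotopy moves $N$ into $R'$. Linking with the components of the link gives the standard generators of $\widetilde H^*(R')$, which proves the last assertion. ∎

Put $R=R'\times[-1,1]$, with corners rounded, and let $G_0\colon R\to S^m$ be the standard inclusion. Choose a tubular neighbourhood $W=N\times D^k\subset\operatorname{int}R$ of $N\times0$ whose last basis vector $e$ points along $[-1,1]$.

Let $G\colon R\to S^m$ be any orientation-preserving embedding. Its exterior is simply connected. By Alexander duality, the meridians give a homotopy equivalence from $B=\bigvee_jS^{m-1-d_j}$ to this exterior. The core spheres of $R'\times\{1\}$ thus define the *longitudes* of $G$, which lie in $\pi_{d_j}(B)$.

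For each family $G_t$ below, put $F_t=G_t|_W$ and $f_t=G_t|_N$. Uniqueness of tubular neighbourhoods gives:

$(*)$ If $f_t$ and $f_{t'}$ are isotopic, then $F_{t'}$ is isotopic to $F_th$ for some $h\colon N\to SO(k)$.

### 5.2. The case $b_{4i-1}>0$ for some $2i\ge k$

Apply Lemma 5.2 to one basis class of degree $d=4i-1$. Thickening the knots of (F7) gives embeddings $G_t\colon R\to S^m$ with
$$\operatorname{fr}(G_t)-\operatorname{fr}(G_0)=t\alpha.$$
Their longitudes are zero, because the knots lie in a hyperplane and the longitudes are pushed off it.

Let $y\in H^{4i-1}(SO;\mathbb Q)$ be the cohomology suspension of $p_i$. It is nonzero on $\alpha$. It restricts to zero on $SO(k)$, because $p_i$ is zero or decomposable in $H^*(BSO(k);\mathbb Q)$.

If $f_t$ and $f_{t'}$ are isotopic, then by $(*)$ the map $((t'-t)\alpha)\circ\pi\colon N\to SO$ factors through $SO(k)$ up to homotopy. So it pulls $y$ back to zero. Since $\pi^*$ is injective, $t=t'$. Hence $E^m(N)$ is infinite.

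### 5.3. The case of a nonzero essential component

Take a nonzero element $\sum_{j=1}^s w_j\otimes v_j$ of an essential component, where $v_1,\dots,v_s$ are the basis elements occurring in that component. Write $|v_j|=m-2-d_j$. The total degree is $m-3$, so $d_j\ge2$ and $d_i+d_j\ge m-1$ for $i\ne j$. Thus Lemma 5.2 applies.

**Lemma 5.3.** *There are classes $\lambda_j\in\pi_{d_j}(B)$ and embeddings $G_t\colon R\to S^m$, for $t\ge1$, with longitudes $t\lambda_j$ and with $\operatorname{fr}(G_t)=\operatorname{fr}(G_0)$. Under the identification $\pi_{*+1}(B)\otimes\mathbb Q=\mathbb L(v_1,\dots,v_s)$, each $\lambda_j$ equals $w_j$ times a nonzero rational number. Moreover $\lambda_j=0$ if $w_j=0$.*

*Proof.* Suppose $s\ge2$. Each $w_j$ involves a generator other than $v_j$, so it projects to zero in $\mathbb L(v_j)$. Also $\sum[w_j,v_j]=0$. Adjust signs and multiply by an integer that clears denominators and torsion. This gives classes $\lambda_j$ satisfying the hypotheses of (F6).

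Realize the $t\lambda_j$ by a link with unknotted, standardly framed components. Join the tubular neighbourhoods by 1-handles to obtain $G_t$. The stable framing is standard on each core sphere, hence on $R\simeq Y$.

Suppose $s=1$, and put $d=d_1$ and $c=m-d$. By (2.1), $d$ is odd and $\pi_d(S^{c-1})$ has rank one. Since $\pi_{d-1}SO(c-1)$ is finite, some $\tau\in\pi_dSO(c)$ projects to an element $\lambda_1\in\pi_d(S^{c-1})$ of infinite order.

Replace $\tau$ by a multiple whose stable class is zero if $d\equiv1\pmod4$, and a multiple of $\alpha$ if $d\equiv3\pmod4$. Using $G_0$ or the embeddings of §5.2, choose an embedding of $R=S^d\times D^c$ with zero longitude whose framing difference is the stable class of $-t\tau$. Twisting it by $t\tau$ gives $G_t$. ∎

Let $C_t$ be the exterior of $F_t$. It contains the exterior $E_t\simeq B$ of $G_t$. The push-off $g_t\colon N\to C_t$, given by $x\mapsto F_t(x,e)$, is homotopic to the composite
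$$N\xrightarrow{\ \pi\ }Y\xrightarrow{(t\lambda_j)}B\to C_t.\tag{5.1}$$
Let $d$ be the least $d_j$ with $\lambda_j\ne0$. Renumber so that $d_1=d$ and $\lambda_1\neq0$.

**Lemma 5.4.** *The image of $\lambda_1$ in $\pi_d(C_t)$ has infinite order for every $t\ge0$.*

*Proof.* First take $t=0$. The space $C_0$ is homotopy equivalent to the suspension of $S^{m-1}\setminus N$, so it is rationally a wedge of spheres. The map $B\to C_0$ is injective in rational homology, since it is Alexander dual to $\pi^*$. So the $v_j$ map to part of a free generating set of the rational homotopy Lie algebra of $C_0$. This proves the case $t=0$.

Now put $Z=R\setminus\operatorname{int}W$. This space is simply connected, and $C_t=Z\cup_{\partial R}E_t$. Let $\ell_j$ be the core spheres of $R'\times\{1\}$ in
$$\partial R=\#_j\,(S^{d_j}\times S^{m-1-d_j}).$$
Regard the $\lambda_j$ as classes in $\partial R$ by means of the meridians.

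Attach $(d_j+1)$-cells to $\partial R$ along the classes $\ell_j-t\lambda_j$. The resulting space maps to $E_t$, and the relative homology vanishes through degree $m-1$. By excision and the Hurewicz theorem, attaching the same cells to $Z$ gives a space with an $(m-1)$-connected map to $C_t$.

Let $Z'$ be $Z$ with only the cells for $d_j<d$ attached. It does not depend on $t$, by the choice of $d$. Then
$$\pi_d(C_t)=\pi_d(Z')\big/\langle \ell_j-t\lambda_j: d_j=d\rangle .$$
For $d_i=d$, the map $Z\subset R\simeq Y\to S^{d_i}$ extends over $Z'$. It has degree $\delta_{ij}$ on $\ell_j$. It has degree zero on $\lambda_j$, since the meridians are null-homotopic in $R$.

Suppose a nonzero multiple of $\lambda_1$ were a combination of the classes $\ell_j-t\lambda_j$. These degrees force all the coefficients to vanish. So that multiple would be zero in $\pi_d(Z')$, hence in $\pi_d(C_0)$. This contradicts the case $t=0$. ∎

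**Lemma 5.5.** *Let $C$ be simply connected, and let $\gamma,\gamma'\colon Y\to C$ be null-homotopic on the spheres of dimension less than $d$. If $\gamma\pi\simeq\gamma'\pi$, then $\gamma$ and $\gamma'$ agree in $\Pi=\pi_d(C)\otimes\mathbb Q$ on each $d$-sphere of $Y$.*

*Proof.* Consider the Postnikov fibration $K(\Pi,d)\to P_d\to P_{d-1}$ of $C_{\mathbb Q}$. The two maps $Y\to P_d$ factor through the fibre. The corresponding classes in $H^d(Y;\Pi)$ record the values on the $d$-spheres. Since $\pi^*$ is injective, it suffices to show that $H^d(N;\Pi)\to[N,P_d]$ is injective.

Two classes with the same image differ by the pull-back of the Postnikov invariant along some map $\Sigma N\to P_{d-1}$. This pull-back vanishes, because the rational Hurewicz map of $\Sigma N$ is onto and $\pi_{d+1}P_{d-1}=0$. ∎

**The $F_t$ represent infinitely many isotopy classes.** Fix $t\ge1$ and suppose that $F_{t'}$ is isotopic to $F_t$. Isotopy extension gives a diffeomorphism $\Phi\colon C_{t'}\to C_t$ with $\Phi g_{t'}=g_t$. By (5.1) and Lemma 5.5,
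$$t\lambda_1=t'\,\Phi_*\lambda_1\quad\text{in }\pi_d(C_t)/\text{torsion}.$$
By Lemma 5.4, the left side is a nonzero element of a finitely generated free abelian group. It is divisible by only finitely many integers $t'$. This proves the claim.

**The $f_t$ represent infinitely many isotopy classes.** It now suffices to show that only finitely many homotopy classes of maps $h$ occur in $(*)$. All the $F_t$ have the same stable framing, so $h$ is null-homotopic as a map to $SO$. For $k$ odd, it follows that $h$ is zero on $\widetilde H^*(SO(k);\mathbb Q)$.

For $k$ even, this algebra has one further generator, pulled back from $S^{k-1}$. Since our component is essential, no $w_j$ is a nonzero multiple of $\omega$. So $\lambda_j=0$ whenever $d_j=k-1$. By (5.1), every $g_t$ is therefore zero on $H_{k-1}(N;\mathbb Q)$.

On that group, the push-off of $F_th$ differs from $g_t$ by the composite
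$$H_{k-1}(N;\mathbb Q)\xrightarrow{(h\cdot e)_*}H_{k-1}(S^{k-1};\mathbb Q)\xrightarrow{\ \cong\ }H_{k-1}(C_t;\mathbb Q).$$
As $F_th$ is isotopic to $F_{t'}$, this composite is zero. So $h$ kills the further generator as well.

In both cases $h$ is rationally null-homotopic, since $SO(k)_{\mathbb Q}$ is a product of Eilenberg–MacLane spaces. By (F1) there are finitely many such homotopy classes.

If $\rho_m(N)>0$, then §5.2 or §5.3 applies, so $E^m(N)$ is infinite. Together with Theorem A, this proves Theorem B. ∎

## 6. Proof of Theorem C

For $N=S^p\times S^q$, the space $V$ has a basis $a,b,\omega$ of degrees $m-2-p$, $m-2-q$ and $k-2$.

The first sum in $\rho_m(N)$ is nonzero exactly when (1) holds with $d\ge2k-1$. The remaining case of (1) is $d=2k-3$ with $k$ odd.

We now list the nonzero essential components of $\mathcal D$. Since $2|a|\ge|a|+|b|\ge m-1$, the generator $a$ occurs at most once, and never together with $b$.

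*Only $\omega$ occurs.* The first case of (2.1) has $k$ even and is inessential. The second is $p+q=2k-3$ with $k$ odd, which is the remaining case of (1) for $d=p+q$.

*Only $b$ occurs.* The first case of (2.1) is condition (3). In the second, $q=4i-1$ and $k=2i+1-p\le2i$, so (1) already holds.

*The generator $a$ occurs once and $\omega$ occurs $x\ge1$ times.* The part of $L$ of this multidegree is one-dimensional, spanned by $(\operatorname{ad}\omega)^xa$. Bracketing with $\omega$ maps the corresponding part for $x-1$ isomorphically onto it. So the component has the dimension of $\mathbb L^x(\omega)$. It is nonzero exactly when $x=1$, or when $x=2$ and $k$ is odd.

The degree condition is $p=x(k-2)+1$. For $x=1$ the component is essential exactly when $k$ is odd, which gives (2) for $p$. The case $x=2$ gives the remaining case of (1) for $d=p$.

*Both $b$ and $\omega$ occur.* When $b$ occurs once, the same calculation gives (2) for $q$ and the remaining case of (1) for $d=q$.

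By [CFS, Lemma 1.3], the sum of all components involving both $b$ and $\omega$ is the rationalized group of links $S^{p+q}\sqcup S^q\to S^m$ with unknotted components. By [CFS, Theorem 1.5], it is nonzero exactly when the line
$$(k-2)x+(m-q-2)y=m-3$$
meets $FCS(k,m-q)$. If $(1,1)$ lies on this line, it is the only positive integer point on it, and we are in the case $q=k-1$ just treated. Otherwise all these components are essential, and we obtain (4).

Thus $\rho_m(S^p\times S^q)>0$ exactly when one of (1)–(4) holds. Theorem B completes the proof. ∎
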